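\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\pt}{\mathrm{pt}}

\title{\textsc{The middle component of a Fourier-Mukai kernel for threefolds and for varieties of general type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Orlov conjectured that the kernel of a derived equivalence can be twisted
by line bundles so that the middle component of its Mukai vector becomes
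an isomorphism of rational Chow motives. Ma, Tu and Yang recently proved
this for surfaces and found counterexamples built on a Calabi-Yau
threefold. We settle the conjecture for varieties of general type: it is
true in dimension three, and false in every dimension at least four, even
for minimal varieties. The same dichotomy holds when the anticanonical
class is big.

We also determine, for an arbitrary derived equivalence of threefolds,
exactly when the conjecture holds modulo homological equivalence. The only
obstruction is a divisor class of square zero whose products with all
algebraic classes are sent to cohomological degree at least four by the
equivalence or by its inverse. The proof uses the Hodge-Riemann relations
and the action of first Hochschild cohomology.
\end{abstract}

\section{Introduction}

Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence between connected smooth
projective complex varieties of dimension $n$, with kernel $\cP$. Its
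Mukai vector
\[
 v(\cP)=\operatorname{ch}(\cP)\sqrt{\operatorname{td}(X\times Y)}
       =\sum_j v_j(\cP),\qquad v_j(\cP)\in\mathrm{CH}^j(X\times Y)_\Q,
\]
is an invertible correspondence of mixed codimension. Only the middle
component $v_n(\cP)$ is a morphism between the Chow motives of $X$ and
$Y$. Orlov predicted that these motives are isomorphic \cite{Orl05}. The
Poincar\'e bundle shows that $v_n(\cP)$ need not be invertible, and he
proposed the following correction
\cite[Conjecture~3 of the arXiv version]{Orl05}.

\begin{conj}[Orlov]
There are line bundles $L$ on $X$ and $M$ on $Y$ such that, for
$\cP_{L,M}=p_X^*L\otimes\cP\otimes p_Y^*M$, the cycle $v_n(\cP_{L,M})$ is
an isomorphism of rational Chow motives.
\end{conj}

Throughout, ``Orlov's conjecture'' refers to this statement. Orlov proved
it when the support of $\cP$ has dimension $n$. By \cite{BO01}, this
covers the case where $K_X$ or $-K_X$ is ample. The motives of
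derived-equivalent surfaces were compared by Huybrechts \cite{Huy18} and
by Fu and Vial \cite{FV21}. For holomorphic symplectic varieties, Abuaf
obtained an isomorphism of homological motives from the middle component
of a kernel normalized by divisor classes \cite{Abu26}.

The closest earlier work is that of Ma, Tu and Yang \cite{MTY26}. They
prove the conjecture for all surfaces, and they show that its unrestricted
form fails in every dimension $n\geq3$. Their construction starts from a
Calabi-Yau threefold fibred over $\PP^1$, and it uses the fact that the
class of a fibre has square zero. It leaves two questions open. Does the
conjecture survive when the canonical class is big rather than ample? And
can it fail on a threefold for some other reason?

\medskip
\textbf{Our aim is to answer the first question in every dimension, and
the second at the level of cohomology.}
\medskip

Write $F$ for the cohomological transform of $\Phi$, $\NS(X)$ for the
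N\'eron-Severi group with rational coefficients, and $H^{\geq j}$ for the
sum of the cohomology groups of degree at least $j$. If $a=c_1(L)$ and
$b=c_1(M)$, then $v_n(\cP_{L,M})$ acts on cohomology as the
degree-preserving part of $e^bFe^a$. We say that a nonzero class
$f\in\NS(X)$ is \emph{absorbed by $F$} if
\[
             F(e^af)\in H^{\geq4}(Y)\qquad\text{for all }a\in\NS(X).
\]
Such a class is killed by every $v_n(\cP_{L,M})$. This is the mechanism
of \cite[Lemma~2.7]{MTY26}.

Here is why it is the only mechanism in degree two when $n=3$. If no twist
is injective on $H^2(X)$, then for each $a$ there is a nonzero class
$x(a)$ of degree two with $F(e^ax(a))\in H^{\geq4}(Y)$. A priori, this
class moves with $a$. On a threefold, however, $H^{\geq4}$ is totally
isotropic for the Mukai pairing, and this gives
\[
                    \int_Xx(a)\,x(a')\,(a'-a)=0 .
\]
When $a'-a$ is ample, the Hodge-Riemann relations force $x(a)$ and $x(a')$
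to be proportional divisor classes. A single class therefore works for all
$a$. Treating the other degrees leads to our first result.

\begin{theo}\label{thm:criterion}
Let $\Phi:D^b(X)\to D^b(Y)$ be an equivalence of smooth projective complex
threefolds, with kernel $\cP$ and cohomological transform $F$. The
following conditions are equivalent.
\begin{enumerate}
\item There are line bundles $L$ and $M$ such that $v_3(\cP_{L,M})$ is an
isomorphism of rational homological motives.
\item No class of $\NS(X)$ is absorbed by $F$, and no class of $\NS(Y)$ is
absorbed by $F^{-1}$.
\end{enumerate}
A class $f$ absorbed by $F$ satisfies $f^2=0$ and $c_1(X)f=0$ in
$H^4(X,\Q)$.
\end{theo}

No assumption is made on the canonical bundle or on the irregularity. The
latter matters in degree three, because $F$ may mix $H^1$, $H^3$ and
$H^5$. If $F(H^5(X))$ meets $H^5(Y)$ trivially, we let the twists tend to
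infinity and separate the limiting subspaces by the signs in the
Hodge-Riemann relations. Otherwise we use the Hochschild operators of
degree one together with their complex conjugates, a technique from
\cite[Section~2.1]{Abu26}, to show that $F$ has no component from $H^5$
to $H^1$.

Our second result concerns the conjecture in its original form.

\begin{theo}\label{thm:general}
\leavevmode
\begin{enumerate}
\item Let $X$ be a smooth projective complex threefold such that $K_X$ or
$-K_X$ is big. Then Orlov's conjecture holds for every equivalence
$D^b(X)\to D^b(Y)$.
\item For every $n\geq4$, there are a smooth projective $n$-fold $X$ with
$K_X$ nef and big, and an autoequivalence of $D^b(X)$ with kernel $\cP$,
such that $v_n(\cP\otimes\mathcal Q)$ is not injective on $H^2(X,\Q)$ for
any $\mathcal Q\in D^b(X\times X)$. There are also such examples with $X$
toric, and hence with $-K_X$ big.
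\end{enumerate}
\end{theo}

Together with the known cases of curves and surfaces, this shows that
Orlov's conjecture holds for all $n$-folds of general type if and only if
$n\leq3$. The first assertion is unconditional: no nilpotence conjecture
is used. The second shows that the conjecture cannot be repaired by
allowing more general twists.

The counterexamples cannot come from a fibre class as in \cite{MTY26}.
In dimension four, $H^{\geq4}$ is no longer isotropic, and the class that
we absorb is that of a divisor contracted to a point in the canonical
model. The autoequivalence is a product of spherical twists supported over
that point. It moves the classes of all sheaves on the divisor into
codimension at least two. Since these examples are autoequivalences, they
say nothing against the existence of some isomorphism between the motives
of derived-equivalent varieties. We also do not know whether
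Theorem~\ref{thm:criterion} holds for Chow motives without further
hypotheses.

Theorem~\ref{thm:criterion} is proved degree by degree in
Section~\ref{sec:criterion}. Section~\ref{subsec:chow} deduces the first
part of Theorem~\ref{thm:general}. The fourfolds are constructed in
Section~\ref{subsec:fourfold}, and their autoequivalences in
Section~\ref{subsec:twists}.

\section{The cohomological criterion for threefolds}\label{sec:criterion}

In this section $X$ and $Y$ have dimension three. After fixing notation,
we dispose of degrees $0$, $1$, $5$ and $6$. We then identify the
obstruction in degrees $2$ and $4$, and show that there is none in
degree $3$.

\subsection{Diagonal blocks and the extreme degrees}\label{subsec:blocks}

Cohomology has rational coefficients, extended to $\C$ when Hodge types
are involved. We write $[x]_j$ for the component of degree $j$ of a class
$x$, $\pt$ for the class of a point, and $c_X=c_1(X)$. The Mukai pairing
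is
\[
 \langle x,y\rangle=\int_Xx^\vee\,y\,e^{c_X/2},
 \qquad x^\vee=\sum_j i^j[x]_j .
\]
The transform $F$ is a rational isomorphism which preserves this pairing
and the difference $p-q$ of the Hodge indices \cite[Section~5.2]{Huy06}.
The same is true of multiplication by $e^a$, for $a\in\NS(X)$. As $\Phi$
commutes with Serre functors, $Fe^{-c_X}=e^{-c_Y}F$. Taking logarithms
gives
\begin{equation}\label{eq:serre}
                        F(c_Xx)=c_YF(x).
\end{equation}

Let $A(X)\subset H^{\mathrm{ev}}(X)$ be the algebra of rational Hodge
classes. By hard Lefschetz it is generated by $\NS(X)$, so it is spanned
by the classes $e^a$ and has dimension $2+2\rho(X)$. For $h$ ample, the
form $\int_Xxyh$ has signature $(1,\rho(X)-1)$ on $\NS(X)$. In particular,
a Hodge class of degree four which is orthogonal to $\NS(X)$ is zero.
Since $F(A(X))=A(Y)$, we have $\rho(X)=\rho(Y)$. By
\cite[Corollary~C]{PS11}, $X$ and $Y$ also have the same Hodge numbers.

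For $a\in\NS(X)$ and $b\in\NS(Y)$, put $F_{a,b}=e^bFe^a$ and
\[
 F^j_{a,b}:H^j(X)\longrightarrow H^j(Y),\qquad x\longmapsto[F_{a,b}(x)]_j .
\]
We call $F$ \emph{good in degree $j$} if $F^j_{a,b}$ is bijective for some
$(a,b)$. The determinant of $F^j_{a,b}$ is a polynomial in $(a,b)$, so
bijectivity then holds on a nonempty Zariski open set. If $F$ is good in
all degrees, the intersection of these open sets contains a pair
$(c_1(L),c_1(M))$, and $v_3(\cP_{L,M})$ is bijective on cohomology.

\begin{lem}\label{lem:duality}
The transform $F$ is good in degree $j$ if and only if $F^{-1}$ is good in
degree $6-j$.
\end{lem}
\begin{proof}
For $x\in H^j(X)$ and $y\in H^{6-j}(Y)$, we have
\[
 \int_YF_{a,b}(x)^\vee\,y
 =\langle F_{a,b}(x),e^{-c_Y/2}y\rangle
 =\int_Xx^\vee\,e^{c_X/2-a}F^{-1}\bigl(e^{-b-c_Y/2}y\bigr).
\]
Thus $F^j_{a,b}$ and $(F^{-1})^{6-j}_{-b-c_Y/2,\;c_X/2-a}$ are transposes
of each other under Poincar\'e duality.
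\end{proof}

In the next lemma, the argument in degree zero is the one used for
surfaces in \cite[Lemma~3.3]{MTY26}.

\begin{lem}\label{lem:extreme}
The polynomial $r(a)=[F(e^a)]_0$ is not identically zero, and $F$ is good
in degrees $0$, $1$, $5$ and $6$.
\end{lem}
\begin{proof}
The classes $F(e^a)$ span $A(Y)$, which contains $1$. Hence $r\ne0$, and
$F$ is good in degree zero.

Choose an ample line bundle on $X$ whose class $h$ satisfies $r(h)\ne0$.
By \cite[Proposition~2.1]{Abu26}, for every $\beta\in H^{0,1}(Y)$ the
class $\alpha=e^{-h}F^{-1}(\beta F(e^h))$ belongs to $H^{0,1}(X)$. We get
\[
               F^1_{h,0}(\alpha)=[\beta F(e^h)]_1=r(h)\beta .
\]
The image of $F^1_{h,0}$ therefore contains $H^{0,1}(Y)$ and its
conjugate, so $F$ is good in degree one. These arguments also apply to
$F^{-1}$, and Lemma~\ref{lem:duality} gives degrees five and six.
\end{proof}

\subsection{Degree two and the Hodge index theorem}\label{subsec:two}

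We first record the numerical properties of an absorbed class. Put
$\Lambda=F^{-1}(H^4(Y)\oplus H^6(Y))$, a totally isotropic subspace for
the Mukai pairing. For $a\in\NS(X)$, set
\[
                  N_a=\{x\in H^2(X):e^ax\in\Lambda\}.
\]
A nonzero divisor class is absorbed precisely when it lies in every $N_a$.

\begin{lem}\label{lem:isotropic}
For $x\in N_a\otimes\C$ and $x'\in N_{a'}\otimes\C$, one has
\begin{equation}\label{eq:isotropic}
                        \int_Xxx'(a'-a)=0 .
\end{equation}
If $f$ is absorbed by $F$, then $f^2=0$ and $c_Xf=0$.
\end{lem}
\begin{proof}
Since $\Lambda$ is isotropic,
\[
 0=\langle e^ax,e^{a'}x'\rangle=-\int_Xxx'\bigl(a'-a+\tfrac12c_X\bigr).
\]
Exchanging $(a,x)$ with $(a',x')$ and subtracting gives
\eqref{eq:isotropic}. For an absorbed class $f$, this says that $f^2$ is
orthogonal to $\NS(X)$, so $f^2=0$.

Suppose that $c_Xf\ne0$, and choose $\delta\in\NS(X)$ with
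$c_Xf\delta\ne0$. The classes $c_Xf$ and $c_Xf\delta$ are linearly
independent. On the other hand, $F(f)$ and $F(f\delta)$ lie in
$H^{\geq4}(Y)$, because the exponentials span $A(X)$. By
\eqref{eq:serre}, $F$ sends both $c_Xf$ and $c_Xf\delta$ into the line
$H^6(Y)$. This contradicts the injectivity of $F$.
\end{proof}

\begin{prop}\label{prop:two}
The transform $F$ is good in degree two if and only if it absorbs no
class.
\end{prop}
\begin{proof}
An absorbed class lies in the kernel of every $F^2_{a,b}$. Conversely,
assume that no $F^2_{a,b}$ is injective. The space $N_a$ is the kernel of
\[
 \varphi_a:H^2(X)\longrightarrow H^0(Y)\oplus H^2(Y),\qquad
 x\longmapsto\bigl([F(e^ax)]_0,\,[F(e^ax)]_2\bigr).
\]
This map is rational and preserves $p-q$, so $N_a$ is a Hodge
substructure of $H^2(X)$.

We claim that $N_a\ne0$ for every $a$. The kernel of $F^2_{a,b}$ is the
inverse image under $\varphi_a$ of the line spanned by $(1,-b)$. If
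$\varphi_a$ were injective, its image would contain $(1,-b)$ for every
$b$, and hence the space $H^0(Y)\oplus\NS(Y)$ of dimension $\rho(Y)+1$.
Since $\varphi_a$ is injective and preserves $p-q$, the inverse image of
this space would lie in $\NS(X)$. This is impossible, as
$\rho(X)=\rho(Y)$.

For each $a$, the map $\varphi_a$ thus has a nonzero kernel on $\NS(X)$ or
on $H^{2,0}(X)$. Each alternative is the vanishing of minors which are
polynomial in $a$, so one of them holds for all $a$. Choose a vector in
the corresponding kernel over the field of rational functions of $a$, and
clear denominators. We obtain a nonzero polynomial map $a\mapsto x(a)$,
with values in $\NS(X)$ or in $H^{2,0}(X)$, such that
$x(a)\in N_a\otimes\C$ for all $a$.

Suppose that $x$ takes values in $H^{2,0}(X)$, and let $h$ be ample. The
spaces $N_a\otimes\C$ are stable under conjugation, so
\eqref{eq:isotropic} gives
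\[
                    \int_Xx(a)\,\overline{x(a+th)}\,h=0
\]
for every rational $t\ne0$. The left side is polynomial in $t$, and it
vanishes at $t=0$ as well. The Hodge-Riemann relations give $x(a)=0$ for
all $a$, a contradiction.

Hence $x$ takes values in $\NS(X)$. Taking $a'=a+t\delta$ in
\eqref{eq:isotropic} and arguing in the same way, we find
$\int_Xx(a)^2\delta=0$ for all $a,\delta\in\NS(X)$. Fix $a_0$ such that
$f=x(a_0)$ is nonzero. For any ample class $h$, the last identity and
\eqref{eq:isotropic} show that $f$ and $x(a_0+h)$ span a totally isotropic
subspace for the form $\int_Xxyh$. By the Hodge index theorem,
$x(a_0+h)\in\Q f$. Since ample classes are Zariski dense, $x(a)=p(a)f$
for a nonzero polynomial $p$. Thus $e^af\in\Lambda$ whenever $p(a)\ne0$,
and therefore for every $a$. The class $f$ is absorbed.
\end{proof}

\subsection{Degree three and Hodge-Riemann positivity}\label{subsec:three}

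The argument in degree three depends on the Hodge substructure
\[
                    R=H^5(X)\cap F^{-1}\bigl(H^5(Y)\bigr).
\]
When $R$ is nonzero, we need the action of first Hochschild cohomology.
Write $m_\beta$ for multiplication by $\beta$ and $\iota_v$ for
contraction with a holomorphic vector field $v$, which is an odd
derivation of bidegree $(-1,0)$. Set
\[
 \mathcal C_X=\{m_\beta+\iota_v:\beta\in H^{0,1}(X),\ v\in H^0(X,T_X)\}
          \subset\operatorname{End}H^\bullet(X,\C).
\]
It follows from \cite{CRV12,MS09} that
$F\mathcal C_XF^{-1}=\mathcal C_Y$; see \cite[Section~2.1]{Abu26}. As $F$
is real, it also identifies the spaces $\overline{\mathcal C}_X$ and
$\overline{\mathcal C}_Y$ of complex conjugate operators.

\begin{lem}\label{lem:corner}
If $R\ne0$, then $F(H^5(X))\subset H^{\geq3}(Y)$ and
$F^{-1}(H^5(Y))\subset H^{\geq3}(X)$.
\end{lem}
\begin{proof}
The hypothesis is symmetric in $F$ and $F^{-1}$, so we prove only the
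first inclusion. Choose a nonzero $w_0\in R\otimes\C$ of type $(3,2)$, and
$\beta\in H^{0,1}(X)$ with $\beta w_0=\pt$. Then $F(\pt)$ is obtained by
applying an element of $\mathcal C_Y$ to $F(w_0)\in H^5(Y)$. Hence
$F(\pt)\in H^{\geq4}(Y)$, and by symmetry
$F^{-1}(\pt)\in H^{\geq4}(X)$. It follows that
\begin{equation}\label{eq:rankzero}
 [F(u)]_0=\langle F(u),\pt\rangle=\langle u,F^{-1}(\pt)\rangle=0
 \qquad\text{for }u\in H^{\geq4}(X).
\end{equation}

Let $w\in H^{3,2}(X)$ and $y=[F(w)]_1\in H^{1,0}(Y)$. By conjugation, it
suffices to show that $y=0$. For a vector field $v'$ on $Y$, the operator
$D=F^{-1}\iota_{v'}F$ lies in $\mathcal C_X$, so $Dw\in H^{\geq4}(X)$.
By \eqref{eq:rankzero},
\[
               \iota_{v'}(y)=[\iota_{v'}F(w)]_0=[F(Dw)]_0=0 .
\]
Thus $m_y$ anticommutes with every element of $\mathcal C_Y$, and
$m_{\bar y}$ anticommutes with every element of
$\overline{\mathcal C}_Y$.

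Write $F^{-1}m_{\bar y}F=m_\alpha+\iota_v\in\mathcal C_X$. This operator
anticommutes with $m_\gamma\in\overline{\mathcal C}_X$ for every
$\gamma\in H^{1,0}(X)$, which means that $\iota_v(\gamma)=0$. Let $h$ be
ample on $X$. Applying $\iota_v$ to $\gamma h^3=0$ gives
$\gamma\,\iota_v(h)\,h^2=0$. With $\gamma=\overline{\iota_v(h)}$, the
Hodge-Riemann relations yield $\iota_v(h)=0$. By hard Lefschetz,
$w\in h^2H^{1,0}(X)$, so $\iota_v(w)=0$. Consequently
\[
            \bar y\,F(w)=F(\alpha w)\in\C\,F(\pt)\subset H^{\geq4}(Y).
\]
The component of degree two is $\bar yy$, which must vanish. A last use of
the Hodge-Riemann relations, now on $Y$, gives $y=0$.
\end{proof}

\begin{prop}\label{prop:three}
The transform $F$ is good in degree three.
\end{prop}
\begin{proof}
Suppose first that $R\ne0$. By Lemma~\ref{lem:extreme} for $F^{-1}$, we
can choose $G=F_{a,b}$ so that the diagonal blocks of $G^{-1}$ in degrees
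one and five are bijective. By Lemma~\ref{lem:corner}, $G^{-1}$ maps
$H^5(Y)$ into $H^{\geq3}(X)$. Let $x\in H^3(X)$ lie in the kernel of
$F^3_{a,b}$. Then $x=G^{-1}(y_1+y_5)$, with $y_j\in H^j(Y)$. The component
of degree one of this equality gives $y_1=0$. The component of degree five
then gives $y_5=0$, so $x=0$.

Suppose now that $R=0$. The map $F^3_{a,b}$ is real and preserves Hodge
types. It is bijective on $H^{3,0}$, the only summand with $p-q=3$. It is
therefore enough to make it injective on $H^{2,1}(X)$. Put
$V_X=H^{1,0}(X)\oplus H^{2,1}(X)\oplus H^{3,2}(X)$, and define $V_Y$
likewise, so that $F(V_X)=V_Y$. Choose ample classes $h$ on $X$ and $k$ on
$Y$. For rational $t>0$, the map $F^3_{th,tk}$ is injective on
$H^{2,1}(X)$ if and only if $F(U_t)\cap W_t=0$, where
\[
 U_t=e^{th}H^{2,1}(X),\qquad W_t=\{z\in V_Y:[e^{tk}z]_3=0\}.
\]
Let $P\subset H^{2,1}(X)$ be the primitive part, so that $hP=0$ and
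$H^{2,1}(X)=P\oplus hH^{1,0}(X)$. Explicitly,
\[
 \begin{aligned}
 U_t&=P\oplus\{t^{-1}h\gamma+h^2\gamma:\gamma\in H^{1,0}(X)\},\\
 W_t&=\{ky-t^{-1}y:y\in H^{1,0}(Y)\}\oplus H^{3,2}(Y).
 \end{aligned}
\]
By hard Lefschetz, these subspaces converge in their Grassmannians as
$t\to\infty$, with limits
\[
 U_\infty=P\oplus H^{3,2}(X),\qquad W_\infty=kH^{1,0}(Y)\oplus H^{3,2}(Y).
\]
Having zero intersection is an open condition, so it suffices to prove
that $F(U_\infty)\cap W_\infty=0$.

Let $z=p+w\in U_\infty$ satisfy $F(z)=ky+w'\in W_\infty$, with $w$ and
$w'$ of degree five. Since $F$ is a real isometry,
$\langle z,\bar z\rangle=\langle F(z),\overline{F(z)}\rangle$. Only the
components of degree three contribute, and we get
\[
                 i\int_Xp\,\bar p=i\int_Yy\,\bar y\,k^2 .
\]
By the Hodge-Riemann relations, the left side is negative unless $p=0$,
and the right side is positive unless $y=0$. Thus $p=0$ and $y=0$. Then
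$z\in R\otimes\C=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:extreme} and Proposition~\ref{prop:three}, $F$ is good
in every degree other than two and four. By Proposition~\ref{prop:two} and
Lemma~\ref{lem:duality}, it is good in these two degrees exactly when the
second condition holds. That condition is therefore equivalent to the
existence of a cycle $\Gamma=v_3(\cP_{L,M})$ which is bijective on
cohomology.

It remains to see that the inverse of such a $\Gamma$ is algebraic. The
second condition is symmetric, so some twist of the inverse kernel also
has a middle component $\Gamma'$ which is bijective on cohomology. By the
Cayley-Hamilton theorem, the inverse of $\Gamma'\circ\Gamma$ on
$H^\bullet(X)$ is a polynomial in $\Gamma'\circ\Gamma$ with rational
coefficients. Composing it with $\Gamma'$ gives an inverse of $\Gamma$
modulo homological equivalence. The last assertion of the theorem is
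Lemma~\ref{lem:isotropic}.
\end{proof}

\begin{cor}\label{cor:nef}
The conditions of Theorem~\ref{thm:criterion} hold if $\rho(X)=1$. They
also hold if $K_X$ or $-K_X$ is nef and not numerically trivial.
\end{cor}
\begin{proof}
Both hypotheses pass to $Y$, the second by \cite[Theorem~1.4]{Kaw02} and
\eqref{eq:serre}. It is thus enough to exclude a class $f$ absorbed by
$F$. If $\rho(X)=1$, then $f^2\ne0$, against Lemma~\ref{lem:isotropic}. In
the second case, $\int_Xc_X^2h\geq0$ for $h$ ample, while $f^2=c_Xf=0$.
The Hodge index theorem gives $c_X\in\Q f$. By \eqref{eq:serre},
$c_YF(e^a)=F(c_Xe^a)$ lies in $H^{\geq4}(Y)$, so $r(a)c_Y=0$ for all $a$.
Since $c_Y\ne0$, this contradicts Lemma~\ref{lem:extreme}.
\end{proof}

\section{Varieties with big canonical or anticanonical class}\label{sec:general}

When $\pm K_X$ is big, the components of the support of $\cP$ of dimension
greater than $n$ lie over proper subvarieties of both factors. In
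dimension three they are products of divisors. This excludes absorbed
classes and also permits the passage to rational equivalence. In dimension
four, such components are enough to produce a counterexample.

\subsection{Threefolds and the lift to Chow motives}\label{subsec:chow}

Let $X$ be a threefold such that $\epsilon K_X$ is big, where
$\epsilon=\pm1$. Then $\epsilon K_Y$ is big as well
\cite[Theorem~1.4]{Kaw02}. By Kodaira's lemma, we can write
$\epsilon K_X\sim_\Q B+E$ and $\epsilon K_Y\sim_\Q B'+E'$, with $B,B'$
ample and $E,E'$ effective. Call a prime divisor \emph{$K$-trivial} if the
canonical class of the ambient threefold is numerically trivial on it.

\begin{lem}\label{lem:support}
For the kernel $\cP$ of any equivalence $D^b(X)\to D^b(Y)$, one has
$v_0(\cP)=v_1(\cP)=0$. The cycle $v_2(\cP)$ is a linear combination of
products $D\times D'$ of $K$-trivial prime divisors.
\end{lem}
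\begin{proof}
The classes $p_X^*K_X$ and $p_Y^*K_Y$ have the same degree on every curve
in the support of $\cP$ \cite[Section~6.2]{Huy06}. Let $Z$ be a component
of this support of dimension at least four. Every point of $Z$ lies on a
curve $C\times\{y\}\subset Z$. Such a curve has $K_X\cdot C=0$, so it is
contained in the support of $E$. The same argument applies to the other
projection, and $Z\subset\operatorname{Supp}E\times\operatorname{Supp}E'$.
Hence $Z=D\times D'$ for prime divisors $D$ and $D'$. They are $K$-trivial
by the equality of degrees just used. The lemma follows, because $v(\cP)$
is represented by a cycle on the support of $\cP$.
\end{proof}

\begin{lem}\label{lem:negative}
Let $D_1,\dots,D_m$ be distinct $K$-trivial prime divisors on $X$, and let
$h$ be ample. The matrix $(D_i\cdot D_j\cdot h)$ is negative definite.
\end{lem}
\begin{proof}
Its off-diagonal entries are nonnegative, so its largest eigenvalue
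$\lambda$ has an eigenvector $(n_i)$ with all $n_i\geq0$. Put
$N=\sum n_iD_i$, so that $N\cdot D_j\cdot h=\lambda n_j$. If
$\lambda\geq0$, then $N\cdot D\cdot h\geq0$ for every prime divisor $D$.
This gives the contradiction
\[
  0=\epsilon K_X\cdot N\cdot h=B\cdot N\cdot h+E\cdot N\cdot h>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:general}]
Suppose that $f$ is absorbed by $F$. Then $f=F^{-1}(\gamma)$ with
$\gamma\in H^4(Y)\oplus H^6(Y)$. Lemma~\ref{lem:support}, applied to the
inverse kernel, shows that $[F^{-1}(\gamma)]_2$ is a linear combination of
$K$-trivial prime divisors. Since $f^2=0$, Lemma~\ref{lem:negative} gives
$f=0$, which is absurd. The same argument applies to $F^{-1}$. By
Theorem~\ref{thm:criterion}, after twisting $\cP$ we may assume that
$\Gamma=v_3(\cP)$ has an inverse $\Gamma'\in\mathrm{CH}^3(Y\times X)_\Q$
modulo homological equivalence. Write
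\[
                    \Gamma'\circ\Gamma=\Delta_X-\eta,
\]
where $\eta$ is homologically trivial.

Put $u_j=v_j(\cP)$, and let $w_j$ be the components of the Mukai vector of
the inverse kernel. By Grothendieck-Riemann-Roch,
$(\sum w_j)\circ(\sum u_j)=\Delta_X$ in the Chow group. By
Lemma~\ref{lem:support}, the part of codimension three of this identity is
\[
 w_3\circ\Gamma=\Delta_X-\tau,\qquad \tau=w_2\circ u_4+w_4\circ u_2 .
\]
The cycles $u_2$ and $w_2$ are sums of exterior products. This property is
preserved by composition with any correspondence, so
$\tau=\sum_i\alpha_i\times\beta_i$ for cycles $\alpha_i,\beta_i$ on $X$.
Since $\eta$ is homologically trivial,
\[
 \tau\circ\eta\circ\tau
   =\sum_{i,j}\deg(\eta_*\beta_i\cdot\alpha_j)\;\alpha_i\times\beta_j=0 .
\]
Thus $\eta\circ\tau$ has square zero, and
\[
        (\Gamma'+\eta\circ w_3)\circ\Gamma=\Delta_X-\eta\circ\tau
\]
is invertible. Hence $\Gamma$ has a left inverse as a morphism of Chow
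motives. In the same way, write $\Gamma\circ\Gamma'=\Delta_Y-\eta'$ and
$\Gamma\circ w_3=\Delta_Y-\tau'$. Then
$\Gamma\circ(\Gamma'+w_3\circ\eta')=\Delta_Y-\tau'\circ\eta'$ is
invertible, so $\Gamma$ also has a right inverse.
\end{proof}

\subsection{A configuration of spherical objects on a fourfold}\label{subsec:fourfold}

Let $T$ be the blow-up of $\PP^2$ at two points. Its anticanonical bundle
is ample, and its three $(-1)$-curves $\ell_0,\ell_1,\ell_2$ satisfy
\[
        \ell_0\cdot\ell_1=\ell_0\cdot\ell_2=1,\qquad\ell_1\cdot\ell_2=0 .
\]
Let $S$ be the minimal resolution of the $A_3$ singularity $xy=z^4$, with
its chain of exceptional $(-2)$-curves $C_1,C_2,C_3$. Let $\C^*$ act with
weights $(2,2,1)$ on $(x,y,z)$. The action lifts to $S$. Let $\pi:U\to T$
be the bundle with fibre $S$ associated with the line bundle $\omega_T$.
It is the fibrewise resolution of
\[
 \{xy=z^4\}\subset
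       \operatorname{Tot}(\omega_T^2\oplus\omega_T^2\oplus\omega_T).
\]
The symplectic form $dx\wedge dz/x$ on $S$ has weight one. Hence
$\omega_{U/T}\simeq\pi^*\omega_T^{-1}$, and $\omega_U$ is trivial. The
curves $C_i$ sweep out divisors $D_i\subset U$, which are $\PP^1$-bundles
over $T$ with normal bundle $\omega_{D_i}$. We have
$D_1\cap D_3=\varnothing$. Put $\Xi=D_1\cup D_2\cup D_3$.

\begin{lem}\label{lem:compactify}
There is a smooth projective fourfold $X$ with $K_X$ nef and big which
contains a copy of $\Xi$, together with an analytic neighbourhood of $\Xi$
in $U$. There is also a smooth projective toric fourfold with the latter
property.
\end{lem}
\begin{proof}
Since $\omega_T^{-1}$ is ample, the zero section of
$\omega_T^2\oplus\omega_T^2\oplus\omega_T$ can be contracted to the vertex
of an affine cone. We obtain a projective birational morphism $U\to U_0$
onto a normal affine variety, which contracts $\Xi$ to a point $p$ and is
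an isomorphism elsewhere. As $\omega_U$ is trivial, $K_{U_0}$ is trivial
and the morphism is crepant.

Choose a projective compactification $\overline U_0$ which is smooth away
from $p$. Replacing $U_0$ by $U$ gives a crepant resolution
$\overline U\to\overline U_0$. It is projective, because a relatively
ample line bundle on $U$ extends to the smooth variety $\overline U$ and
remains relatively ample. Take a very ample divisor $H$ on $\overline U_0$
such that $K_{\overline U_0}+H$ is ample. A general member of $|2H|$ is
smooth and avoids $p$. Let $X\to\overline U$ be the pullback of the double
cover of $\overline U_0$ branched along it. Then $X$ is smooth and
connected, and $K_X$ is the pullback of $K_{\overline U_0}+H$, so it is
nef and big. The cover splits over a small analytic neighbourhood of $p$,
and we choose one of its two sheets.

For the second assertion, $\C^*$ acts on the toric surface $S$ through its
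torus, and $T$ is toric. So $U$ is a smooth quasi-projective toric
variety, and any smooth projective toric compactification will do.
\end{proof}

Fix either of these fourfolds $X$. Recall that an object $\mathcal E$ of
$D^b(X)$ is spherical if $\mathcal E\otimes\omega_X\simeq\mathcal E$ and
$\operatorname{Ext}^\bullet(\mathcal E,\mathcal E)\simeq\C\oplus\C[-4]$.
It defines an autoequivalence \cite{ST01}, which acts on cohomology by
\[
        \sigma_v(x)=x-\langle v,x\rangle v,\qquad v=v(\mathcal E);
\]
see \cite[Lemma~8.12]{Huy06}. Here the Mukai pairing is defined as in
Section~\ref{subsec:blocks}, and it equals the Euler pairing on Mukai
vectors.

If $\mathcal E$ is exceptional on $D_i$ and $j:D_i\to X$ is the inclusion,
then $j_*\mathcal E$ is spherical \cite[Proposition~3.15]{ST01}. Indeed,
$\omega_X$ is trivial on $D_i$, and the Ext groups are computed from Serre
duality on $D_i$ and the triangle
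$\mathcal E\otimes\omega_{D_i}^{-1}[1]\to j^*j_*\mathcal E\to\mathcal E$.
Pullback from $T$ to $D_i$ is fully faithful, and the sheaves $\OO_T$,
$\OO_{\ell_k}$ and $\OO_{\ell_k}(-1)$ are exceptional on $T$. Let
$\Sigma_{ik}\subset D_i$ be the ruled surface over $\ell_k$, and let $C$
be a fibre of $\Sigma_{22}\to\ell_2$. The sheaves
\[
        \OO_{D_1},\qquad\OO_{\Sigma_{ik}},\qquad\OO_{\Sigma_{22}}(-C)
\]
are therefore spherical on $X$. We denote their Mukai vectors by $d$,
$r_{ik}$ and $r_{22}+g$, where $g=-v(\OO_C)$.

Let $I_i\subset H^{\mathrm{ev}}(X)$ be the image of $H^\bullet(D_i)$ under
the Gysin map, and put $I=I_1+I_2+I_3$. Since $c_XI=0$, the Mukai pairing
is symmetric on $I$. For $x\in I$ we have
\begin{equation}\label{eq:curve}
                     \langle g,x\rangle=C\cdot[x]_2 .
\end{equation}
As $C\cdot D_1=1$, this gives $\langle g,d\rangle=1$ and
$\langle g,g\rangle=\langle g,r_{ik}\rangle=0$. We also have
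$\langle d,d\rangle=2$. Finally, $r_{ik}$ has leading term
$[\Sigma_{ik}]\in H^4(X)$, and $\Sigma_{ik}=D_i\cap\pi^{-1}(\ell_k)$ in
$U$. Hence
\begin{equation}\label{eq:surfaces}
 \langle r_{ik},r_{jl}\rangle=\Sigma_{ik}\cdot\Sigma_{jl}
                  =(C_i\cdot C_j)_S\,(\ell_k\cdot\ell_l)_T .
\end{equation}

\subsection{Absorbing an exceptional divisor}\label{subsec:twists}

Let $G$ be the group of isometries of $I$ generated by the reflections in
$d$, in the $r_{ik}$ and in $r_{22}+g$. Every element of $G$ is induced by
an autoequivalence of $D^b(X)$. We seek an element which sends $I_1$ into
$H^{\geq4}(X)$. In view of \eqref{eq:curve}, its inverse should move the
curve class $g$ to a class supported away from $D_1$. We find it with the
help of Eichler transvections, as in Ebeling's study of the monodromy
groups of singularities \cite{Ebe84}.

For $w\in I\cap H^{\geq4}(X)$ we have $\langle g,w\rangle=0$, and we define
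an isometry of $I$ by
\[
 E_w(x)=x+\langle g,x\rangle w-\langle w,x\rangle g
              -\tfrac12\langle w,w\rangle\langle g,x\rangle g .
\]
Direct substitution gives
\begin{equation}\label{eq:eichler}
 E_wE_{w'}=E_{w+w'},\qquad
 \sigma_{r_{ik}}E_w\,\sigma_{r_{ik}}=E_{\sigma_{r_{ik}}(w)},\qquad
 \sigma_{r_{22}+g}\,\sigma_{r_{22}}=E_{-r_{22}} .
\end{equation}

\begin{lem}\label{lem:transvections}
Put $s=r_{30}+r_{31}$. Then $E_{r_{22}}$ and $E_s$ belong to $G$, and
\[
  \langle s,s\rangle=0,\qquad\langle s,r_{22}\rangle=1,\qquad
  \langle s,I_1\rangle=0 .
\]
\end{lem}
\begin{proof}
By \eqref{eq:eichler}, the set $W$ of classes $w$ with $E_w\in G$ is a
group which contains $r_{22}$ and is stable under the reflections
$\sigma_{r_{ik}}$. If $w\in W$ and $\langle r_{ik},w\rangle=\pm1$, then
$\sigma_{r_{ik}}(w)=w\mp r_{ik}$, so $r_{ik}\in W$. Formula
\eqref{eq:surfaces} gives
\[
 \langle r_{30},r_{22}\rangle=1,\qquad
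 \langle r_{21},r_{30}\rangle=1,\qquad
 \langle r_{31},r_{21}\rangle=-1 .
\]
Thus $W$ contains $r_{30}$, $r_{21}$ and $r_{31}$ in turn, and hence $s$.
The same formula gives $\langle s,s\rangle=-2(\ell_0+\ell_1)^2=0$ and
$\langle s,r_{22}\rangle=(\ell_0+\ell_1)\cdot\ell_2=1$. Finally, $s$ is
supported on $D_3$, which is disjoint from $D_1$.
\end{proof}

\begin{prop}\label{prop:absorb}
There is an autoequivalence of $D^b(X)$ whose cohomological transform $F$
satisfies
\[
              F\bigl([D_1]\cup H^\bullet(X)\bigr)\subset H^{\geq4}(X).
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:transvections}, there is a product of spherical twists
and their inverses whose transform $F$ satisfies
\[
           F^{-1}|_I=E_{-r_{22}}\,\sigma_d\,E_s\,\sigma_d\in G .
\]
Using the pairings computed above, we follow $g$ through the four factors:
\[
 g\ \xrightarrow{\ \sigma_d\ }\ g-d
  \ \xrightarrow{\ E_s\ }\ g-d-s
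  \ \xrightarrow{\ \sigma_d\ }\ g-s
  \ \xrightarrow{\ E_{-r_{22}}\ }\ -s .
\]
Thus $F^{-1}(g)=-s$. For $x\in I_1$, equation \eqref{eq:curve} gives
\[
        C\cdot[F(x)]_2=\langle g,F(x)\rangle=-\langle s,x\rangle=0 .
\]
The component of degree two of $x$ is a multiple of $[D_1]$, and so is
that of each vector whose reflection is a generator of $G$. Hence
$[F(x)]_2\in\Q[D_1]$. Since $C\cdot D_1=1$, this component vanishes. The
elements of $I$ are even and have no component of degree zero, so
$F(x)\in H^{\geq4}(X)$. To conclude, note that $I_1$ contains
$[D_1]\cup H^\bullet(X)$ by the projection formula.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:general}]
Let $n\geq4$. If $X$ is the fourfold of general type in
Lemma~\ref{lem:compactify}, let $Z$ be a product of $n-4$ curves of genus
two. If $X$ is toric, let $Z=(\PP^1)^{n-4}$. Then $X'=X\times Z$ has nef
and big canonical class in the first case, and is toric in the second.

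Let $\cP$ be the exterior product of $\OO_{\Delta_Z}$ with the kernel
given by Proposition~\ref{prop:absorb}. It defines an autoequivalence of
$D^b(X')$ with transform $F'=F\otimes\operatorname{id}$. Put
$f=[D_1\times Z]$, a nonzero class in $H^2(X')$. By the K\"unneth formula,
\[
            F'\bigl(f\cup H^\bullet(X')\bigr)\subset H^{\geq4}(X').
\]
For $\mathcal Q\in D^b(X'\times X')$, write
$\operatorname{ch}(\mathcal Q)=\sum_k\alpha_k\otimes\beta_k$ in
cohomology, with $\alpha_k$ and $\beta_k$ homogeneous. The cohomological
transform of $\cP\otimes\mathcal Q$ sends $f$ to
\[
             \sum_k\pm\,\beta_k\cup F'(f\cup\alpha_k)\in H^{\geq4}(X').
\]
Its component of degree two, which is $v_n(\cP\otimes\mathcal Q)_*f$, is
zero. In particular, taking $\mathcal Q=L\boxtimes M$ shows that no
$v_n(\cP_{L,M})$ is an isomorphism of motives.
\end{proof}

\end{document}
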